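\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{stp}[teo]{}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\IP}{\mathbb P}
\newcommand{\ox}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Abel maps of Cohen--Macaulay curves and their families}
\author{Claude}
\date{Autonomous unpublished manuscript}

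\begin{abstract}
Consider a family of Cohen--Macaulay curves of positive genus, polarized so that the ideal sheaves of points are semistable. We show that its Abel map to Simpson's moduli scheme is an embedding away from the components on which the polarization vanishes, and that the image is a flat family of curves of the same genus. Every connected reduced curve has such a polarization, vanishing only on its separating lines. We also determine exactly which reduced curves have a twisted Abel map to a fine compactified Jacobian, and construct that map for all pointed families of those curves. In particular, the Abel maps of Gorenstein curves exist in families.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected projective curve of arithmetic genus $g>0$ over an algebraically closed field, and write $\m_Q$ for the ideal sheaf of a point $Q\in X$. For smooth $X$, the rule $Q\mapsto[\m_Q]$ embeds $X$ in $\Pic^{-1}X$. Up to duality, this is the degree-1 Abel map. Altman and Kleiman \cite{AK} extended the embedding to families of integral curves, with the compactified Jacobian as target.

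On a reducible curve $\m_Q$ may fail to be simple, and the usual remedy is to twist it. Caporaso and Esteves \cite{CE} did so for stable curves. Caporaso, Coelho and Esteves \cite{CCE} then treated all reduced Gorenstein curves. Given a nonsingular point $P$, they constructed a map $A_P$ from $X$ to a projective moduli scheme $J^{0,P}_X$ of simple sheaves. Their main result, \cite[Thm.~6.3]{CCE}, is that $A_P$ contracts the separating lines, is an embedding elsewhere, and has an image of genus $g$. When the dualizing sheaf is ample, they obtained a similar map, without base point, to Seshadri's moduli scheme $U_X(1)$. They left open the construction of these maps in families.

The most general result we know is due to Melo, Rapagnetta and Viviani \cite[Thm.~D]{MRV}. They extend the map and its description to the reduced curves whose separating points are nodes. They place the image in a projective compactified Jacobian only when $X$ is Gorenstein. For families of reducible curves, the work we know concerns the nodal case; see \cite{CE}, \cite{KP} and \cite{AAP}.

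Here we allow arbitrary singularities, nonreduced curves, and bases of any dimension and characteristic. Our starting point is to keep the sheaves $\m_Q$ and change the polarization instead. Call a polarization $w$ \emph{admissible} if all the $\m_Q$ are $w$-semistable. This amounts to the conditions $w_X=g$ and $w_Y\geq g_Y$ for each subcurve $Y$. For a family $\cX/S$ of Cohen--Macaulay curves, such a $w$ gives a map
$$
A\colon\cX\longrightarrow U;\qquad Q\mapsto[\m_Q]
$$
to Simpson's projective moduli scheme. The sheaves $\m_Q$ may all be strictly semistable. Nevertheless our main result, Theorem \ref{main}, says that \emph{$A$ contracts exactly the components on which $w$ vanishes, is an embedding elsewhere, and has for image a flat family of curves of genus $g$}.

Every reduced curve has an admissible polarization vanishing only on its separating lines. So the description given in \cite{CCE} holds for $A$ with no hypothesis on the singularities (Corollary \ref{reduced}). The theorem applies as well to every numerically 2-connected Gorenstein curve, and to every regular model whose closed fiber is not a multiple fiber (Corollary \ref{nonreduced}).

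We then return to simple sheaves. Call a reduced curve \emph{axial} if at each of its separating points it splits into tails that are nonsingular there and have independent tangent lines. Other singularities are unrestricted. All the curves of \cite{CCE} and \cite[Thm.~D]{MRV} are axial. Theorem \ref{iff} says that \emph{a reduced curve has a twisted Abel map to a fine compactified Jacobian if and only if it is axial}. Theorem \ref{family} constructs $A_P$ for every pointed family of axial curves, compatibly with base change and with flat image. Corollary \ref{seshadri} extends the map to $U_X(1)$ to families, again with flat image.

Two limitations should be mentioned. A nonreduced curve may have no admissible polarization, even if it is numerically connected (Remark \ref{none}). Also, we do not consider Abel maps of higher degree.

Our main tools are Faltings's theta functions \cite{F}, as developed by Esteves \cite{E99} and by \'Alvarez-C\'onsul and King \cite{ACK}. The polarization of Proposition \ref{strict} comes from Shapley's construction for convex games \cite{Sh}. Lemmas \ref{ratio} and \ref{rooted}, and the tangent space argument in Theorem \ref{family}, adapt arguments of Esteves \cite{E09}. Separating axis points also appear in the work of Han, Kass and Satriano \cite{HKS} on the Torelli map.

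The paper is arranged as follows. Section 2 recalls the moduli spaces and their theta functions. In Section 3 we define $A$ and construct admissible polarizations, and in Section 4 we describe the image and fibers of $A$. Section 5 deals with twisted Abel maps of a single curve, and Section 6 with those of families.

\section{Compactified Jacobians}

A \emph{curve} is a projective Cohen--Macaulay scheme of pure dimension 1 over an algebraically closed field $k$, possibly nonreduced. The \emph{genus} of a curve $Y$ is $g_Y:=1-\chi(\cO_Y)$. Sheaves are coherent.

\emph{Throughout, $X$ is a connected curve of genus $g>0$.} A \emph{family} $\cX/S$ is a flat projective morphism whose geometric fibers are such curves, with $S$ of finite type over an excellent ring. By a fiber we mean a geometric fiber.

\begin{stp}
(\emph{Preliminaries}) Let $C_1,\dots,C_n$ be the irreducible components of $X$, with their reduced structure. Let $m_i(F)$ be the length of a sheaf $F$ at the generic point of $C_i$. A \emph{subcurve} is a nonempty closed subscheme that is a curve.

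Suppose $X$ is reduced. For a subcurve $Y$, let $Y'$ be the union of the remaining components, $\delta_Y$ the length of $Y\cap Y'$, and $h_Y:=h^1(\cO_Y)$. Put $h_\emptyset:=0$. Let $F_Y$ be $F|_Y$ modulo torsion. If $F$ is torsion-free of rank 1, put $\deg F_Y:=\chi(F_Y)-\chi(\cO_Y)$. The ideal sheaf in $Y$ of a point $Q\in Y$ is denoted $\m_{Q,Y}$.
\end{stp}

\begin{stp}\label{ss}
(\emph{Semistable sheaves}) A \emph{polarization} of $X$ is a vector $w\in\mathbb Q^n$. Put
$$
w(F):=\sum m_i(F)w_i,\qquad w_Y:=w(\cO_Y),\qquad \chi_w(F):=\chi(F)+w(F).
$$
A line bundle gives a polarization, namely its multidegree. A vector bundle $E$ of rank $r>0$ has \emph{slope} $w$ if $\deg(E|_{C_i})=rw_i$ for all $i$. In that case $\chi(F\ox E)=r\chi_w(F)$.

A nonzero sheaf $F$ is \emph{$w$-semistable} if $\chi_w(F)=0$ and $\chi_w(G)\geq0$ for every quotient $G$. It is enough to test pure quotients. We call $F$ \emph{$w$-stable} if, in addition, equality holds only for $G=0$ and $G=F$. If $F$ has a filtration whose factors all have $\chi_w=0$, then $F$ is semistable if and only if the factors are. In that case $F$ is \emph{S-equivalent} to their direct sum, that is, it has the same Jordan--H\"older factors.

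A polarization of a family is an element of $\Pic(\cX)\ox\mathbb Q$. Line bundles on curves are unobstructed, so any polarization of a fiber extends over an \'etale neighborhood in $S$.
\end{stp}

\begin{stp}\label{coarse}
(\emph{The coarse compactified Jacobians}) Let $w$ be a polarization of $\cX/S$ of total degree $g$. Fix a line bundle $M$, a relatively very ample line bundle $H$ and an integer $e>0$ such that $H=e(M-w)$ in $\Pic(\cX)\ox\mathbb Q$. On a fiber we have $\chi(F\ox M)=\chi_w(F)+H(F)/e$. So a sheaf $F$ with $\chi_w(F)=0$ is $w$-semistable if and only if $F\ox M$ is semistable in Simpson's sense with respect to $H$.

Let $U$ be the moduli scheme of the $w$-semistable sheaves $F$ such that $F\ox M$ has the Hilbert polynomial of $\m_Q\ox M$; see \cite{Si} and \cite[Thm.~4.1]{L}. It is the GIT quotient of an open subscheme of a Quot scheme. It is projective over $S$, its formation commutes with flat base change, and its geometric points are the S-equivalence classes. The choices of $M$ and $H$ will play no role. For a reduced curve with all $w_i>0$, the rank-1 sheaves form an open and closed subscheme of $U$, which is Seshadri's scheme \cite{Se} for degree $-1$ and weights $w_i/g$.
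\end{stp}

\begin{stp}\label{fine}
(\emph{The fine compactified Jacobians}) Suppose the fibers of $\cX/S$ are reduced. Their simple, torsion-free, rank-1 sheaves are parameterized by an algebraic space $J$, locally of finite type over $S$, whose formation commutes with base change \cite[Thm.~7.4]{AK}. For a single curve we write $J_X$.

Let $w$ be a polarization for which all semistable rank-1 sheaves are stable. These sheaves form an open subspace $J(w)\subseteq J$, which is proper over $S$, and projective if $S=\Spec k$ \cite[Thms.~A and C]{E01}. We call $J(w)$ a \emph{fine compactified Jacobian}. The schemes $J^{d,P}_X$ of \cite{CCE} are of this form \cite[Rmk.~2.5]{E09}.
\end{stp}

\begin{stp}\label{theta}
(\emph{Theta functions}) Let $E$ be a vector bundle of slope $w$, and $\cF$ a flat family of sheaves with $\chi_w=0$, parameterized by $T$. The direct image of $\cF\ox E$ on $T$ is locally given by a square matrix. Its determinant is a section $\theta_E(\cF)$ of a line bundle $\cD(\cF\ox E)$, and vanishes at the points $t$ where $H^*(\cF_t\ox E)\neq0$. Both the bundle and the section commute with base change and are multiplicative in exact sequences \cite[\S2]{E99}.

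For semistable $F$, the vanishing of $H^*(F\ox E)$ depends only on the S-equivalence class. Indeed, if $G\subset F$ has $\chi_w(G)=0$, then $H^0(F\ox E)=0$ forces $H^*(G\ox E)=0$. We shall use two existence results.

\smallskip
(T1) \emph{For each $w$-semistable sheaf $F$ on $X$ there is a vector bundle $E$ of slope $w$ with $H^*(F\ox E)=0$.}
\smallskip

Indeed, by \cite[Thm.~7.2]{ACK}, for $l'\gg l\gg0$ there are $a,b>0$ and a map $\gamma\colon(H^{l})^{\oplus a}\to(H^{l'})^{\oplus b}$ such that $H^0(F\ox M\ox\gamma)$ is bijective. Then $a>b$, so a general such $\gamma$ is surjective. Take $E:=M\ox\ker\gamma$. Its slope is $M+cH$ for some $c\in\mathbb Q$, and $\chi(F\ox E)=0$ gives $c=-1/e$.

\smallskip
(T2) \emph{Let $Y$ be a connected reduced curve, $E$ a vector bundle of slope $w$ on $Y$, and $F$ a simple $w$-semistable sheaf of rank $1$. Assume that $F$ is stable or, more generally, that the supports of its Jordan--H\"older factors meet only at separating nodes. Let $\cF$ be a nontrivial deformation of $F$ over $k[\epsilon]/(\epsilon^2)$. Then there are $m>0$ and a vector bundle $E'$, with the rank and determinant of $E^{\oplus m}$, such that $\theta_{E'}(\cF)$ is a unit times $\epsilon$.}
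\smallskip

This is \cite[Lemma~3.11]{E09}; the stable case goes back to \cite[Lemma~12]{E99}.
\end{stp}

In general $U$ need not commute with passage to a fiber. So we need theta functions on the fiber of $U$ itself.

\begin{lema}\label{ratio}
Let $X$ be a fiber of $\cX/S$ and $U_k$ the corresponding fiber of $U$. Let $E_0,\dots,E_m$ be vector bundles of slope $w$ on $X$ with the same rank and determinant. Then there are an open set $U^\circ\subseteq U_k$ and a map $\Theta\colon U^\circ\to\IP^m$ with the following property. If $\varphi\colon T\to U_k$ is induced by a sheaf $\cF$ on $X\times T$, then the bundles $\cD(\cF\ox E_j)$ can be identified so that
$$
\Theta\circ\varphi=(\theta_{E_0}(\cF):\cdots:\theta_{E_m}(\cF)),
$$
and $\varphi^{-1}(U^\circ)$ is the locus where these sections do not all vanish.
\end{lema}

\begin{proof}
After a flat base change, $S$ is the spectrum of a complete local ring with residue field $k$. Let $r$ be the common rank. For $l\gg0$, a general choice of $r-1$ sections of $E_j\ox H^l$ spans a subbundle. So each $E_j$ is an extension of one and the same line bundle $L$ by $(H^{-l})^{\oplus(r-1)}$. As the fibers have dimension 1, both $L$ and the extension classes lift to $\cX$. We get bundles $\mathcal E_j$ on $\cX$, which have slope $w$ on every fiber, by specialization.

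The extensions identify the bundles $\cD(\cF\ox\mathcal E_j)$ with each other, functorially in $\cF$. Apply this to the universal quotient on the scheme of which $U$ is the GIT quotient. The locus $\theta_{\mathcal E_j}\neq0$ is a union of S-equivalence classes, so it is the preimage of an open set $U_j\subseteq U$. The functions $\theta_{\mathcal E_i}/\theta_{\mathcal E_j}$ are invariant, so they descend to $U_j$. Their restrictions to $U_k$ define $\Theta$.
\end{proof}

\section{Abel maps}

\begin{defn}
A polarization $w$ of $X$ is \emph{admissible} if $w_X=g$ and $w_Y\geq g_Y$ for every subcurve $Y$. A polarization of a family is admissible if it is so on each fiber.
\end{defn}

If $w$ is admissible then $w_i\geq g_{C_i}\geq0$. In particular, $w_i=0$ implies $C_i\cong\IP^1$.

\begin{lema}\label{adm}
The sheaves $\m_Q$, for $Q\in X$, are all $w$-semistable if and only if $w$ is admissible. They are stable if, moreover, $w_Y>g_Y$ for every subcurve $Y\neq X$.
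\end{lema}

\begin{proof}
A pure quotient of $\m_Q$ is determined by its generic stalks. So the nonzero ones are the sheaves $\m_Q\cO_Y$, for $Y$ a subcurve. Their Euler characteristic is $-g_Y$ if $Q\in Y$, and $1-g_Y$ otherwise.
\end{proof}

\begin{stp}
(\emph{The Abel map}) The ideal $\cI_\Delta$ of the diagonal of $\cX\times_S\cX$ is flat over the second factor, with fibers $\m_Q$. As semistability is an open condition and $\cX/S$ is proper, admissibility is an open condition on $S$. If $w$ is admissible, $\cI_\Delta$ defines an $S$-morphism
$$
A\colon\cX\longrightarrow U;\qquad Q\mapsto[\m_Q],
$$
which we call the \emph{Abel map}.
\end{stp}

\begin{stp}\label{spines}
(\emph{Spines and tails}) Suppose $X$ is reduced. A \emph{tail} is a subcurve $Z$ with $\delta_Z=1$. If $Y$ is a connected subcurve and $Z_1,\dots,Z_t$ are the connected components of $Y'$, then
\begin{equation}\label{genus}
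g=g_Y+h_{Y'}+\sum(\delta_{Z_i}-1).
\end{equation}
We call $Y$ a \emph{spine} if all the $Z_i$ are tails, that is, if $g=g_Y+h_{Y'}$. A \emph{separating line} is a spine isomorphic to $\IP^1$. On a Gorenstein curve a tail meets its complement at a node \cite[Prop.~1.10]{Cat}, so these notions extend those of \cite{CCE}.

An admissible $w$ satisfies $w_Y\geq h_Y$ for every $Y$, by summing over connected components. Hence $w_Y=g_Y$ for every spine. We call $w$ \emph{strict} if it is admissible and the spines are the only subcurves with $w_Y=g_Y$.
\end{stp}

\begin{prop}\label{strict}
If $X$ is reduced, it has a strict polarization.
\end{prop}

\begin{proof}
The space $H^0(\omega_Y)$, of dimension $h_Y$, consists of the sections of the dualizing sheaf $\omega_X$ that vanish at the generic points of $Y'$. Let $Y\subseteq Z$ be unions of components, and $C$ a component not in $Z$. Then $H^0(\omega_{Y\cup C})\cap H^0(\omega_Z)=H^0(\omega_Y)$, whence
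\begin{equation}\label{convex}
h_{Y\cup C}-h_Y\leq h_{Z\cup C}-h_Z.
\end{equation}
Given an ordering $\tau$ of the components, put $w^\tau_C:=h_{Z\cup C}-h_Z$, where $Z$ is the union of the components preceding $C$. Then $w^\tau_X=g$. Adding the components of a subcurve $Y$ one at a time and using \eqref{convex}, we get $w^\tau_Y\geq h_Y$.

Let $w$ be the average of the $w^\tau$ over all orderings. It is admissible. Suppose $w_Y=g_Y$. Then $g_Y=h_Y$, so $Y$ is connected, and $w^\tau_Y=g_Y$ for every $\tau$. For an ordering that begins with the components of $Y'$, this reads $g-h_{Y'}=g_Y$. So $Y$ is a spine.
\end{proof}

Recall from \cite{CFHR} that a Gorenstein curve is \emph{numerically $2$-connected} if $\deg(\omega_X|_Y)\geq2g_Y$ for every subcurve $Y\neq X$. Every plane curve is an example.

\begin{prop}\label{others}
The following two statements hold:
\begin{enumerate}
\item If $X$ is Gorenstein and numerically $2$-connected, it has an admissible polarization with all $w_i>0$.
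\item Let $\cX$ be a family over a discrete valuation ring with residue field $k$, with regular total space and closed fiber $X$. Then $\cX$ has an admissible polarization if and only if the multiplicities of the components of $X$ have greatest common divisor $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\ell_0\in\mathbb Q^n$ with positive entries and total degree 1. For (1), take $w:=\frac12\omega_X+\ell_0$.

In (2), the subcurves are the divisors $Y$ with $0<Y\leq X$. Every polarization of $X$ extends to $\cX$, as a rational combination of an ample class and vertical divisors. By openness we need only consider $X$. Write $w=\frac12\omega_X+\ell$, and view $\ell$ and $\ell_0$ as linear forms on the group $\mathbb Z^n$ of vertical divisors. By adjunction, $w$ is admissible if and only if $\ell(X)=1$ and
$$
\psi(Y):=\ell(Y)-Y^2/2\geq1\quad\text{for }0<Y\leq X.
$$
If $X=mY$ with $m>1$, this fails, because $\psi(Y)=1/m$.

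Otherwise $\mathbb Z^n/\mathbb ZX$ is a negative definite lattice. Let $\pm Z_1,\dots,\pm Z_t$ be its vectors of square $-1$. The $Z_i$ are mutually orthogonal, by the Cauchy--Schwarz inequality. Lift them to $\mathbb Z^n$ so that $0\leq\ell_0(Z_i)<1$. For $Y\in\mathbb Z^n$ put
$$
n_i:=-Y\cdot Z_i,\qquad Y^\perp:=Y-\sum n_iZ_i,\qquad \ell(Y):=\ell_0(Y^\perp)+\tfrac12\sum n_i.
$$
Then $\ell(X)=1$. Since $n_i(n_i+1)/2\geq n_i\ell_0(Z_i)$, we have
$$
\psi(Y)=\ell_0(Y^\perp)+\sum\frac{n_i(n_i+1)}2-\frac{(Y^\perp)^2}2\geq\ell_0(Y)-\frac{(Y^\perp)^2}2.
$$
Let $Y>0$. As $Y^\perp$ is orthogonal to the $Z_i$, either $(Y^\perp)^2\leq-2$ or $Y^\perp\in\mathbb ZX$. In the first case $\psi(Y)>1$. In the second, $\psi(Y)$ is a positive integer.
\end{proof}

\begin{rmk}\label{none}
Numerical 1-connectedness does not ensure that an admissible polarization exists. On a smooth surface, take a $(-2)$-curve $B$ and six disjoint $(-2)$-curves $B_i$ with $B\cdot B_i=1$. Put $X:=3B+2\sum B_i$ and $Y:=2B+\sum B_i$. For $D=bB+\sum b_iB_i$ we have
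$$
D\cdot(X-D)=-2b(3-b)+\sum\big(b(2-b_i)+(3-b)b_i-2b_i(2-b_i)\big),
$$
which is positive if $0<D<X$. However, $g=4$, $g_Y=3$ and $3Y\leq2X$. So an admissible $w$ would satisfy $3\leq w_Y\leq8/3$.
\end{rmk}

\section{Properties of the Abel maps}

In this section $w$ is admissible. We show that theta functions cut out a complete linear system on $X$. Let $Z\subset X$ be the union of the $C_i$ with $w_i=0$.

\begin{stp}
(\emph{Theta cuts}) An effective Cartier divisor $D$ on $X$ is a \emph{theta cut} if there are a vector bundle $E$ of slope $w$ and rank $r$ with $H^1(E)=0$, and an injection $\phi\colon\cO_X^{\oplus r}\to E$ whose determinant has divisor $D$. Sums of theta cuts are theta cuts.

In this situation $h^0(E)=\chi(E)=r$. Hence $H^0(\cO_X)=k$, and $\phi$ is the evaluation map $H^0(E)\ox\cO_X\to E$. That map represents the direct image of $\cI_\Delta\ox p_1^*E$ under the second projection. So \emph{$D$ is the zero scheme of $\theta_E(\cI_\Delta)$}. Notice that $\det E\cong\cO_X(D)$ and $rg=\deg D$.
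\end{stp}

\begin{lema}\label{cuts}
The following three statements hold:
\begin{enumerate}
\item Theta cuts exist, and they are disjoint from $Z$.
\item $H^1(\cO_W)=0$ for every closed subscheme $W\subset X$ supported on $Z$.
\item $A$ contracts $C_i$ if and only if $w_i=0$.
\end{enumerate}
\end{lema}

\begin{proof}
Pick a point $Q_i$ on each $C_i$ and apply (T1) to $\bigoplus\m_{Q_i}$. We get a bundle $E$ with $H^1(E)=0$ whose evaluation map is an isomorphism at each $Q_i$. As $X$ has no embedded points, this map is injective and gives a theta cut. A theta cut contains no component and has degree $rw_i$ on $C_i$, so it misses $Z$.

In particular, $E|_W$ is trivial. Since $H^1(E|_W)$ is a quotient of $H^1(E)$, we get (2).

If $w_i>0$, then $\theta_E(\cI_\Delta)$ vanishes at some but not all points of $C_i$, so $A|_{C_i}$ is not constant. If $w_i=0$, then $C_i\cong\IP^1$, and each $Q\in C_i$ gives an exact sequence
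$$
0\to\cI_{C_i/X}\to\m_Q\to\cO_{C_i}(-1)\to0
$$
with $\chi_w(\cO_{C_i}(-1))=0$. So the S-equivalence class of $\m_Q$ does not depend on $Q\in C_i$.
\end{proof}

\begin{lema}\label{move}
Every theta cut $D_0$ belongs to a flat family of effective Cartier divisors $D_t\subset X-Z$, with irreducible base, such that for general $t$ the general member of $|D_t|$ is a theta cut.
\end{lema}

\begin{proof}
Let $\phi\colon\cO_X^{\oplus r}\to E$ define $D_0$. Trivialize $E$ on an affine open set $V\subseteq X-Z$ containing $D_0$, so that $\phi|_V$ is a matrix. Let $t$ run through the constant $r\times r$ matrices, and consider the subscheme $\det(\phi+t)=0$ of $V\times\mathbb A^{r^2}$. Its fiber over $0$ is the finite scheme $D_0$. So, over a connected \'etale neighborhood $T$ of $0$, it splits as $\mathbf D\sqcup\mathbf D'$, where $\mathbf D$ is finite over $T$ with fiber $D_0$ over $0$. Then $\mathbf D$ is a relative Cartier divisor on $X\times T$. Let $D_t$ be its fibers.

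Glue the trivial bundles on $(X\times T)-\mathbf D$ and $(V\times T)-\mathbf D'$ by means of $\phi+t$. We get a family of injections $\cO_X^{\oplus r}\to E_t$ deforming $\phi$, whose determinants have divisors $D_t$. For general $t$ we have $H^1(E_t)=0$. Moreover, $\phi+t$ has rank at least $r-1$ at every point of $V$, because the matrices of smaller rank have codimension 4.

Fix such a $t$. After shrinking $V$ around $D_t$, we may write
$$
\phi+t=\alpha\cdot\operatorname{diag}(1,\dots,1,d)\cdot\beta,
$$
with $\alpha$ and $\beta$ invertible and $d$ an equation of $D_t$. For each $D\in|D_t|$ contained in $V$, let $E^D\subseteq\cO_X(D)^{\oplus r}$ be the subsheaf equal to $\cO_X^{\oplus r}$ off $D$, and to $\beta^{-1}(\cO_V^{\oplus(r-1)}\oplus\cO_V(D))$ on $V$. It contains $\cO_X^{\oplus r}$, and the determinant of the inclusion has divisor $D$. The $E^D$ form a family of vector bundles of slope $w$ over a neighborhood of $D_t$ in $|D_t|$, and $E^{D_t}\cong E_t$. So $H^1(E^D)=0$ for general $D$.
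\end{proof}

\begin{teo}\label{main}
Let $w$ be an admissible polarization of a family $\cX/S$, and let $\wt\cX\subseteq U$ be the schematic image of the Abel map $A$. Then:
\begin{enumerate}
\item $A_*\cO_\cX=\cO_{\wt\cX}$ and $R^1A_*\cO_\cX=0$, and both remain true after any base change.
\item $\wt\cX$ is flat over $S$, and its fibers are curves of genus $g$.
\item $A$ has connected fibers. It contracts a component $C$ of a fiber of $\cX/S$ if and only if $w_C=0$, and it is an embedding away from these components. If there are none, $A$ is a closed embedding.
\end{enumerate}
\end{teo}

\begin{proof}
Consider first a fiber $X$, and let
$$
X\overset{\pi}{\longrightarrow}\ol X\overset{\ol A}{\longrightarrow}U_k
$$
be the Stein factorization of $A|_X$. By Lemma \ref{cuts}, $\pi$ contracts $Z$ and is an open embedding on $X-Z$. Also $R^1\pi_*\cO_X=0$, by the same lemma and the theorem on formal functions. So $\chi(\cO_{\ol X})=1-g$. As $g>0$, some component is not contracted, so $\ol X$ is connected of dimension 1. It has no embedded points, because $H^0(\cO_{\ol X})=k$. Thus $\ol X$ is a curve of genus $g$.

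We claim that $\ol A$ is a closed embedding. A theta cut $D_0$ may be viewed as a divisor on $\ol X$. It is ample there, since it meets every component. Replacing it by a multiple, we may assume that $\cO_{\ol X}(D_0)$ is very ample with vanishing $H^1$. The same then holds for a general $D_t$ as in Lemma \ref{move}. Now,
$$
H^0(\ol X,\cO(D_t))=H^0(X,\cO(D_t)),
$$
and by that lemma this space has a basis whose divisors are theta cuts. The corresponding bundles $E_0,\dots,E_m$ have the same rank and determinant. Let $\Theta$ be the map of Lemma \ref{ratio}. It is defined along $A(X)$, and $\Theta\circ A$ is given by the complete linear system $|D_t|$. Since $\pi_*\cO_X=\cO_{\ol X}$, it follows that $\Theta\circ\ol A$ is the embedding of $\ol X$ by $|D_t|$. This proves the claim.

Hence, on each fiber, $\cO_{U_k}\to A_*\cO_X$ is surjective and $R^1A_*\cO_X=0$. To pass to the family, let $V\subseteq U$ be an affine open set lying over an affine open set of $S$. Let $K^\bullet$ be the alternating \v Cech complex of $\cO_\cX$ for a finite affine cover of $A^{-1}(V)$. Its terms are flat over $S$. Its cohomology modules are finite over $\cO(V)$, and vanish in degrees above 1. So $H^1(K^\bullet)$ commutes with base change, and is zero by Nakayama's lemma. Then $K^\bullet$ is a finite right resolution of $H^0(K^\bullet)$ by flat modules. Therefore $H^0(K^\bullet)$ is flat and commutes with base change. By Nakayama's lemma again, $\cO(V)\to H^0(K^\bullet)$ is surjective. This proves (1) and (2).

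By (1), the proper map $\cX\to\wt\cX$ has connected fibers, and is an isomorphism over the open set where it is finite. So (3) follows from Lemma \ref{cuts}.
\end{proof}

\begin{cor}\label{reduced}
Let $X$ be reduced, let $w$ be strict, and put $\wt X:=A(X)$. Then:
\begin{enumerate}
\item $A$ is an embedding away from the separating lines, and $\wt X$ has genus $g$.
\item Two distinct points have the same image if and only if they lie on a connected union of separating lines.
\item If $L$ is a maximal such union, then the local ring of $\wt X$ at $A(L)$ is the fiber product over $k$ of the local rings of $L'$ at the points of $L\cap L'$.
\end{enumerate}
\end{cor}

\begin{proof}
As $w$ is strict, $w_C=0$ if and only if $C$ is a separating line. This gives (1) and (2). In (3) we have $0=w_L\geq g_L\geq0$, so $L$ is a spine and $L\cap L'$ is reduced. A function near $L$ is constant on $L$. So it amounts to a function on $L'$ near $L\cap L'$ taking the same value at all these points. Now use $\cO_{\wt X}=A_*\cO_X$.
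\end{proof}

If $X$ is Gorenstein, the singularities in (3) are the ordinary multiple points with independent tangents of \cite[Thm.~6.3]{CCE}. Combining Theorem \ref{main} with Proposition \ref{others}, we also obtain the following.

\begin{cor}\label{nonreduced}
For suitable polarizations:
\begin{enumerate}
\item The Abel map of a numerically $2$-connected Gorenstein curve is a closed embedding.
\item Let $\cX$ be as in Proposition \ref{others}\,(2), with smooth generic fiber and with multiplicities of greatest common divisor $1$. Then the Abel map of the generic fiber extends to all of $\cX$, and the image is a normal model with rational singularities.\qed
\end{enumerate}
\end{cor}

\begin{rmk}
In a family of reduced curves one cannot always contract just the separating lines. Take a twisted cubic together with a secant line $L$, and degenerate the union by the one-parameter group that projects from a general point of $L$ to a general plane. The limit contains a nodal plane cubic and the line $L$ through its node. By Hilbert polynomials, it equals their union. The line $L$ is separating only in the limit. By rigidity, a map to a separated $S$-scheme that contracts it there also contracts it in the nearby fibers.
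\end{rmk}

\section{Twisted Abel maps}

\emph{From now on all curves are reduced.}

\begin{stp}\label{blocks}
(\emph{Axis points and blocks}) A point $N$ is \emph{separating} if $Z\cap Z'=\{N\}$ for some tail $Z$. Equivalently, $\m_N$ is decomposable. Its decomposition into indecomposable sheaves then has the form
$$
\m_N=\m_{N,Z_1}\oplus\cdots\oplus\m_{N,Z_r},
$$
where the $Z_i$ are tails that cover $X$ and meet pairwise only at $N$. We call them \emph{the tails at $N$}. The summands are simple, because the endomorphism algebra of a torsion-free, rank-1 sheaf is a product of copies of $k$.

We call $N$ an \emph{axis point} if every $Z_i$ is nonsingular at $N$. Then $X$ is formally isomorphic at $N$ to the union of the coordinate axes of $\mathbb A^r$. We call $X$ \emph{axial} if all its separating points are axis points. Curves whose separating points are nodes are axial, and thus so are Gorenstein curves.

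Declare two components equivalent if every tail containing one contains the other. A \emph{block} is the union of an equivalence class. Notice that the components of $Z_i$ through $N$ lie in a single block: a tail separating two of them would meet its complement at $N$, and would decompose $\m_{N,Z_i}$.

Suppose $X$ is axial, and let $\Sigma$ be its set of separating points. The blocks are then the closures of the connected components of $X-\Sigma$. They are nonsingular along $\Sigma$, and the incidence graph of blocks and separating points is a tree. Hence the spines are the connected unions of blocks, and $h_Y=\sum_{B\subseteq Y}g_B$ for every union of blocks $Y$. Also, sheaves on the blocks that are free of the same rank along $\Sigma$ can be glued to a sheaf on $X$. In rank 1 the result is unique up to isomorphism. The same holds for families over a local scheme.

For each block $B$, let $\rho_B\colon X\to B$ be the retraction that collapses each connected component of $B'$ to the point where it meets $B$.
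\end{stp}

\begin{defn}
A \emph{twisted Abel map} is a morphism $a\colon X\to J_X$ such that for each block $B$ there is a line bundle $L_B$ on $X$ with $a(Q)=[\m_Q\ox L_B]$ for every nonsingular point $Q$ of $X$ on $B$.
\end{defn}

The maps $A_P$ of \cite{CCE} and $A_L$ of \cite{MRV} are of this kind.

\begin{stp}\label{KQ}
(\emph{The twisted sheaves}) Let $X$ be axial and $P$ a nonsingular point. For a sheaf $F$ that is invertible along $\Sigma$, and a block $B$, put
$$
F^B:=\begin{cases}F|_B,&\text{if }P\in B,\\ F|_B\ox\cO_B(-\rho_B(P)),&\text{if }P\notin B.\end{cases}
$$
Order the blocks so that the first contains $P$ and all initial unions are connected. Restricting $F$ to these unions, we see that $F$ has a filtration with factors $F^B$.

For $Q\in X$, let $K_Q$ be the sheaf, invertible along $\Sigma$, such that
\begin{equation}\label{defK}
K_Q^B\cong\m_{\rho_B(Q),B}\quad\text{for every block }B.
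\end{equation}
If $X$ is Gorenstein, \cite[Lemma~4.6]{CCE} shows that $A_P(Q)=[K_Q\ox\cO_X(P)]$.

Let $w$ be strict. We call a $w$-semistable rank-1 sheaf $F$ \emph{rooted} at $P$ if $\chi_w(F_Y)>0$ for every subcurve $Y$ not containing $P$. Put
$$
w':=w+\varepsilon(dP-H),\quad\text{where }d:=\deg H\text{ and }0<\varepsilon\ll1.
$$
On a proper subcurve $Y$, the difference $w'-w$ is positive if $P\in Y$ and negative otherwise. So, for rank-1 sheaves, being rooted, $w'$-semistable and $w'$-stable are equivalent. Thus the rooted sheaves form the fine compactified Jacobian $J(w')$.
\end{stp}

\begin{lema}\label{rooted}
Keep the notation of \ref{KQ}. The sheaves $K_Q^B$ are $w$-stable, and $K_Q$ is rooted. It is the only rooted sheaf in its S-equivalence class.
\end{lema}

\begin{proof}
We have $w_B=g_B$, and $w_Y>g_Y$ for $Y\subsetneq B$. So $K_Q^B$ is stable, by the proof of Lemma \ref{adm}. Thus $K_Q$ is semistable, with Jordan--H\"older factors $K_Q^B$.

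Suppose $\chi_w((K_Q)_Y)=0$ and $P\notin Y$. We may take $Y$ connected. Then $(K_Q)_Y$ is a semistable quotient of $K_Q$, so $Y$ is a union of blocks, say $b$ of them. Each of them has $\chi_w(K_Q|_B)=1$. Hence $\chi_w(K_Q|_Y)=b-(b-1)=1$, a contradiction. So $K_Q$ is rooted.

Now let $F$ be any rooted sheaf. Let $Z_1,\dots,Z_r$ be the tails at a point $N\in\Sigma$, with $P\in Z_1$. Since $\m_NF=\bigoplus F_{Z_i}(-N)$,
$$
1\leq\dim F/\m_NF=r-\sum\chi_w(F_{Z_i}).
$$
The $\chi_w(F_{Z_i})$ are nonnegative integers, and are positive for $i\geq2$. Hence $F$ is invertible at $N$, and $\chi_w(F_{Z_i}(-N))=0$ for $i\geq2$. For these $i$, the sheaf $F_{Z_i}(-N)$ is filtered by the $F^B$ with $B\subseteq Z_i$. By induction along the tree of blocks, starting at the ends, $\chi_w(F^B)=0$ for every $B$. So $F$ is S-equivalent to $\bigoplus F^B$. If $F$ is S-equivalent to $K_Q$, it follows that $F^B\cong K_Q^B$ for every $B$, whence $F\cong K_Q$.
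\end{proof}

\begin{teo}\label{iff}
The curve $X$ has a twisted Abel map with image in a fine compactified Jacobian if and only if $X$ is axial. In that case $Q\mapsto[K_Q]$ is such a map.
\end{teo}

\begin{proof}
Suppose $X$ is axial. For each block $B$, the ideal of the graph of $\rho_B$ in $B\times X$ is flat over $X$ and invertible along $(\Sigma\cap B)\times X$. Twisting and gluing these ideals, locally on the second factor, we see that $Q\mapsto[K_Q]$ is a morphism. Its image lies in $J(w')$ by Lemma \ref{rooted}. It is a twisted Abel map because $\rho_B$ maps each block other than $B$ to a nonsingular point of $B$.

Conversely, let $a\colon X\to J(u)$ be a twisted Abel map to a fine compactified Jacobian. Suppose, for a contradiction, that a tail $Z$ at a separating point $N$ is singular at $N$. Let $V$ be a neighborhood of $N$ in $Z$ that meets only components through $N$ and contains no other singular point of $X$. By \ref{blocks}, $V$ lies in one block. After tensoring by a line bundle and changing $u$ accordingly, we may assume that $a(Q)=[\m_Q]$ for $Q\in V-N$.

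Let $b\colon T\to V$ be the blowup at $N$, let $T_0$ be its exceptional divisor, and let $\cO_T(1)$ be the ideal of $T_0$. The length of $T_0$ is the multiplicity of $Z$ at $N$, so it is at least 2. Let $\cI$ be the ideal of the graph of $b$ in $Z\times T$. Its image in $\cO_{N\times T}=\cO_T$ is $\cO_T(1)$. Define a sheaf on $X\times T$ by
$$
\cG:=\ker\Big(\cI\oplus\big(\cO_{Z'}\boxtimes\cO_T(1)\big)\longrightarrow\cO_{N\times T}(1)\Big),
$$
the map being the difference of the two restrictions. Then $\cG$ is flat over $T$, and $\cG_t\cong\m_{b(t)}$ for $t\notin T_0$. Over $T_0$, the first restriction is, up to sign, the tautological surjection
$$
v\colon\m_{N,Z}\ox\cO_{T_0}\longrightarrow\cO_{T_0}(1),
$$
which embeds $T_0$ in $\IP(\m_{N,Z}/\m_{N,Z}^2)$.

We claim that $\cG_t$ is $u$-stable for $t\in T_0$ too. It has colength 1 in $\m_{N,Z}\oplus\cO_{Z'}$ and surjects onto both summands. Write a proper subcurve as $Y=Y_1\cup Y_2$, where $Y_1\subseteq Z$ and $Y_2\subseteq Z'$ are unions of components. The colength of $(\cG_t)_Y$ in $\m_N\cO_{Y_1}\oplus\cO_{Y_2}$ is at most 1, and it is 0 if $Y_1\cap Y_2=\emptyset$. Hence
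$$
\chi((\cG_t)_Y)\geq\begin{cases}\chi(\cO_Y)-1,&\text{if }N\in Y_1,\\ \chi(\cO_Y),&\text{if }N\notin Y_1.\end{cases}
$$
In either case the right side equals $\chi((\m_Q)_Y)$ for some $Q\in V-N$. As these $\m_Q$ are stable, the claim follows.

So $\cG$ defines a map $T\to J(u)$. It equals $a\circ b$, because $T$ is reduced and $J(u)$ is separated. Therefore $\cG|_{X\times T_0}$ is a constant family. Now, its largest subsheaf supported on $Z\times T_0$ is $\ker v$. Its quotient by the largest subsheaf supported on $Z'\times T_0$ is $\m_{N,Z}\ox\cO_{T_0}$. Thus some automorphism of $\m_{N,Z}\ox\cO_{T_0}$ carries $\ker v$ to a constant subsheaf. Since $\m_{N,Z}$ is simple, that automorphism is multiplication by a unit of $\cO_{T_0}$. So $\ker v$ is itself constant, and the embedding defined by $v$ factors through a reduced point. This is impossible, as $T_0$ has length at least 2.
\end{proof}

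The map $A_L$ of \cite{MRV} differs from $Q\mapsto[K_Q]$ by tensoring with a fixed line bundle. So the Gorenstein hypothesis in \cite[Thm.~D\,(iii)]{MRV} can be dropped.

\section{Twisted Abel maps of families}

\emph{In this section $\cX/S$ is a family of axial curves.} The letter $\Lambda$ denotes an Artinian local ring with algebraically closed residue field. We will obtain the twisted Abel map as the unique lift of $A$ to the space of rooted sheaves.

\begin{lema}\label{open}
Strictness of a polarization of $\cX/S$ is an open condition on $S$.
\end{lema}

\begin{proof}
Admissibility is open, and strictness is constructible, since it depends only on the degrees, genera and connectedness of the subcurves of the fibers. So we may assume that $S$ is the spectrum of a complete discrete valuation ring with residue field $k$, that $w$ is strict on the closed fiber $X$, and that the components of the generic fiber are geometrically integral.

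Let $Y$ be a proper subcurve of the generic fiber with $w_Y=g_Y$. It is geometrically connected, as $w_Y\geq h_Y$. Put $V:=Y'$. The two curves specialize to complementary subcurves $Y_0$ and $V_0$ of $X$. The flat limit of $Y$ differs from $Y_0$ at most by embedded points, so
$$
w_{Y_0}=g_Y\leq g_{Y_0}\leq w_{Y_0}.
$$
Hence $Y_0$ is a spine, and $V_0$ is a union of blocks whose genera add up to $g-g_Y$.

Let $\mathcal V$ be the closure of $V$. It agrees with $\cX$ near each point of $V_0-\Sigma$. Let $j$ be the inclusion of $\mathcal V-\Sigma$ in $\mathcal V$, and put $\mathcal V^+:=\Spec j_*\cO$. It is finite over $\mathcal V$, being dominated by the normalization. Its closed fiber $V_0^+$ has no embedded points, so it is reduced, and it is isomorphic to $V_0$ off $\Sigma$. The disjoint union of the blocks of $V_0$ is the normalization of $V_0$ along $\Sigma$, so it dominates $V_0^+$. Since $h^1(\cO)$ is constant in a flat proper family of reduced curves,
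$$
h_V=h^1(\cO_{V_0^+})\geq g-g_Y.
$$
By \eqref{genus}, $Y$ is a spine.
\end{proof}

\begin{stp}\label{types}
(\emph{Types at an axis point}) Fix a map $\Spec\Lambda\to S$, and let $X$ be the closed fiber of $\cX_\Lambda$. Let $Z_1,\dots,Z_r$ be the tails at a separating point $N\in X$. Let $\cF$ be a $\Lambda$-flat sheaf on $\cX_\Lambda$ whose restriction $F$ to $X$ is torsion-free of rank 1.

For $1\leq j\leq r$, we say that $\cF$ has \emph{type $j$} at $N$ if it is invertible at $N$, and $\deg F_{Z_i}$ is $-1$ for $i=j$ and $0$ otherwise. We say that $\cF$ has \emph{type $0$} at $N$ if near $N$ it is isomorphic to the ideal of a section through $N$, and $\deg F_{Z_i}=-1$ for every $i$. In all these cases $\chi(F)=-g$. The ideal of any section of $\cX_\Lambda$ has a type at every separating point.
\end{stp}

The next lemma replaces the use of twisters. It changes the type without changing the associated point of the coarse moduli scheme.

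\begin{lema}\label{modify}
Suppose $\cF$ has a type at $N$, and let $1\leq j\leq r$. Then there is a sheaf $\cF'$ of type $j$ at $N$, isomorphic to $\cF$ away from $N$, with the following property. For every polarization $w$ such that $F$ is $w$-semistable and $w_{Z_i}=g_{Z_i}$ for all $i$, the sheaf $\cF'|_X$ is $w$-semistable, and $\cF$ and $\cF'$ define the same point of $U(\Lambda)$. The construction of $\cF'$ uses only $\cX_\Lambda$, $\cF$, $N$ and $j$.
\end{lema}

\begin{proof}
Let $C=C_1\cup\dots\cup C_r\subset\IP^r$ be the closure of the coordinate axes, and $O$ the origin. Put $R:=\widehat\cO_{\cX_\Lambda,N}$. Reduced curves have no local-to-global obstructions to deformations. So there is a flat deformation $\cC$ of $C$ over $\Lambda$ with $\widehat\cO_{\cC,O}\cong R$. Since $C$ is connected of genus 0, we have $H^0(\cO_\cC)=\Lambda$. We shall join $\cF$ to $\cF'$ by a family parameterized by $\cC$. Products below are over $\Lambda$.

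Let $\cC_i\subset\cC$ and $\mathcal Z_i\subset\cX_\Lambda$ be the open subschemes supported on $C_i-O$ and $Z_i-N$. The punctured spectrum of $R$ is a disjoint union of $r$ pieces $\eta_i$, and $\eta_i$ maps to both $\cC_i$ and $\mathcal Z_i$. Choose a section $p_i$ of each $\cC_i$. Then $\cO_\cC(p_i)$ defines a map $\cC\to\IP^1_\Lambda$, under which $\cC_i$ is the full preimage of an affine line and maps isomorphically onto it. So on $\cC_i\times\cC$ the diagonal is the pullback of the diagonal of $\IP^1_\Lambda$. Its ideal $\mathcal J$ thus satisfies
\begin{equation}\label{triv}
\mathcal J|_{\cC_i\times\cC}\cong\cO_{\cC_i}\boxtimes\cO_\cC(-p_i).
\end{equation}

For $c\in C$ put $d_i(c):=\deg(\m_c)_{C_i}$, which is $-1$ if $c\in C_i$ and $0$ otherwise. As $\cF$ has a type, there is a section $q$ of $\cC$ such that
$$
\cF\ox R\cong\mathcal J_q\ox R\quad\text{and}\quad\deg F_{Z_i}=d_i(q)\text{ for all }i,
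$$
where $\mathcal J_q$ is the ideal of $q$. Indeed, take $q=p_l$ for type $l\geq1$, and the given section through $N$ for type 0. Combining this isomorphism with \eqref{triv} and with trivializations of the $q^*\cO_\cC(-p_i)$, we get isomorphisms
$$
\mathcal J|_{\eta_i\times\cC}\cong\cF|_{\eta_i}\boxtimes\cO_\cC(-p_i)
$$
which restrict over $q$ to the given one. Use them to glue the pullback of $\mathcal J$ to $\Spec R\times\cC$ with the sheaves $\cF|_{\mathcal Z_i}\boxtimes\cO_\cC(-p_i)$. Formal gluing \cite[Tag~05E5]{St} applies, because $\Spec R\times\cC\to\cX_\Lambda\times\cC$ is flat and is an isomorphism over $N\times\cC$. We obtain a sheaf $\cG$ on $\cX_\Lambda\times\cC$, flat over $\cC$, with $\cG_q\cong\cF$. Put $\cF':=\cG_{p_j}$.

Let $c\in C$. By \eqref{triv} we have a trivialization of $(\m_c)_{C_i}$ on $C_i-O$, and it has order $d_i(c)$ at $O$. The gluing identifies it, up to a scalar, with a generator of $F$ on $\eta_i$ that does not depend on $c$. So $\deg(\cG_c)_{Z_i}-d_i(c)$ is independent of $c$, and hence zero. In particular, $\cF'$ has type $j$.

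Let $G_i$ be the twist of $F_{Z_i}$ by a multiple of $N$ that has degree $-1$. We have just seen that $(\cG_c)_{Z_i}$ is $G_i$ if $c\in C_i$, and $G_i(N)$ otherwise. Therefore $\cG_O\cong\bigoplus G_i$, and for $c\in C_l-O$ there is an exact sequence
$$
0\to\bigoplus_{i\neq l}G_i\to\cG_c\to G_l\to0.
$$
For $w$ as in the statement, $\chi_w(G_i)=0$. Since $F$ is semistable, so are the $G_i$. Then all the $\cG_c$ are semistable and S-equivalent. Thus $\cG$ induces a map $\cC\to U$ whose image is a single point. This map lands in an affine open set, so it factors through $\Spec H^0(\cO_\cC)=\Spec\Lambda$. Hence its restrictions to $q$ and $p_j$ agree.
\end{proof}

\begin{lema}\label{artin}
Let $\Gamma$ be an algebraic space locally of finite type over $\cX$, each of whose geometric fibers is empty or a reduced point. If every point of $\cX(\Lambda)$ lifts to $\Gamma$, for every $\Lambda$, then $\Gamma\to\cX$ is an isomorphism. In particular, $S$-morphisms from $\cX$ to $J$ or $U$ are determined by their values on the sets $\cX(\Lambda)$.
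\end{lema}

\begin{proof}
The map is unramified and universally injective, so it is a monomorphism. Over each $\Lambda$-point it has a section, so it becomes an isomorphism. By the local criterion it is flat. Hence it is a surjective open embedding. For the last statement, take $\Gamma$ to be the equalizer of two morphisms.
\end{proof}

\begin{teo}\label{family}
Let $\cX/S$ be a family of axial curves and $P$ a section through its smooth locus. Then there is an $S$-morphism $A_P\colon\cX\to J$, whose formation commutes with base change, given on each fiber by $Q\mapsto[K_Q\ox\cO_X(P)]$. Furthermore:
\begin{enumerate}
\item $A_P$ maps $\cX$ onto a locally closed subspace $\wt\cX\subseteq J$ that is flat and proper over $S$. On each fiber, $\cX\to\wt\cX$ is the map $X\to\wt X$ of Corollary \ref{reduced}.
\item If the fibers are Gorenstein, then $A_P$ restricts on each fiber to the degree-$0$ Abel map of \cite{CCE}, with image in $J^{0,P}_X$.
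\end{enumerate}
\end{teo}

\begin{proof}
We construct a map $a$ given on fibers by $Q\mapsto[K_Q]$, and then tensor by $\cO_\cX(P)$.

We begin with Artinian points. Let $\sigma\in\cX(\Lambda)$, viewed as a section of $\cX_\Lambda$ through a point $Q$ of the closed fiber $X$. Start from the ideal of $\sigma$ and apply Lemma \ref{modify} repeatedly, until at each separating point the type is the index of the tail containing $P$. This is possible because a modification at $N$ preserves the type at any other separating point $N'$. Indeed, it changes neither the Euler characteristic, nor the sheaf near $N'$, nor the sheaf on the tails at $N'$ that miss $N$. Let $\cK_\sigma$ be any sheaf obtained in this way.

We check that $\cK_\sigma|_X\cong K_Q$. The restriction of $\cK_\sigma$ to a block $B$ is $(\m_Q)_B$ twisted at the points $N\in\Sigma\cap B$. The coefficient of $N$ is the change of degree on the tail $Z$ at $N$ that contains $B$. So it is the sum of $+1$, if $P\notin Z$, and $-1$, if $Q\notin Z$. A point lies off $Z$ if and only if it lies off $B$ and $\rho_B$ sends it to $N$. This gives \eqref{defK}.

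Assume for the moment that $\cX$ has a polarization $w$ that is strict on every fiber. Let $J(w')$ be the space of rooted sheaves, let $\Phi\colon J(w')\to U$ be the natural map, and put
$$
\Gamma:=\cX\times_UJ(w').
$$
By Lemmas \ref{rooted} and \ref{modify}, each $\cK_\sigma$ lifts $\sigma$ to $\Gamma$. In particular, $\m_Q$ is S-equivalent to $K_Q$. So, by Lemma \ref{rooted}, $[K_Q]$ is the only point of the fiber of $\Gamma$ over $Q$.

We claim that this fiber is reduced. Let $\cF$ be a nontrivial deformation of $K_Q$ on $X$ over $k[\epsilon]/(\epsilon^2)$. It is filtered by deformations $\cF^B$ of the stable sheaves $K_Q^B$. By \ref{blocks}, there is a block $B$ for which $\cF^B$ is nontrivial. By (T1), choose $E$ of slope $w$ with $H^*(K_Q\ox E)=0$. Apply (T2) to $\cF^B$ and $E|_B$, obtaining $m$ and a bundle $E'$ on $B$. Put $E_0:=E^{\oplus m}$, and let $E_1$ be obtained by gluing $E'$ to the restrictions of $E_0$ to the other blocks. The two bundles have the same rank and determinant. By multiplicativity, $\theta_{E_0}(\cF)$ is a unit and $\theta_{E_1}(\cF)$ is a unit times $\epsilon$. By Lemma \ref{ratio}, $\Phi$ does not kill the tangent vector given by $\cF$. This proves the claim.

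By Lemma \ref{artin}, $\Gamma\cong\cX$. We get a map $a\colon\cX\to J(w')$ with $\Phi\circ a=A$ and
\begin{equation}\label{char}
a(\sigma)=[\cK_\sigma]\quad\text{for every }\sigma\in\cX(\Lambda).
\end{equation}
Let $\wt\cX\subseteq U$ be the image of $A$. The map $\Phi^{-1}(\wt\cX)\to\wt\cX$ is proper and its fibers are reduced points, so it is a closed embedding. Since $A$ factors through it, it is an isomorphism. Thus $\Phi$ identifies the schematic image of $a$ in $J(w')$ with $\wt\cX$, and (1) follows from Theorem \ref{main}.

In general, strict polarizations exist \'etale locally on $S$, by Proposition \ref{strict}, Paragraph \ref{ss} and Lemma \ref{open}. The sheaves $\cK_\sigma$ were constructed without reference to $w$ or $S$. So, by \eqref{char} and Lemma \ref{artin}, the local maps $a$ agree on overlaps and commute with base change. They therefore descend to $S$, and so do their images. Finally, (2) follows from \ref{KQ} and \cite[Thm.~4.8]{CCE}.
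\end{proof}

We end with the map to Seshadri's moduli scheme. A Gorenstein curve is \emph{G-stable} if its dualizing sheaf is ample. For such a curve, the degree-1 Abel map of \cite{CCE} is $Q\mapsto[K_Q^*]$, where $P$ is a nonsingular point lying on no tail of genus less than $g/2$. Such points exist, and the $K_Q^*$ are semistable for the canonical polarization \cite[Lemma~5.3 and Thm.~5.4]{CCE}. The induced map $X\to U_X(1)$ does not depend on $P$ \cite[Thm.~7.2]{CCE}.

\begin{cor}\label{seshadri}
Let $\cX/S$ be a family of G-stable curves, not necessarily with a section. Let $U(1)$ be the relative moduli scheme of canonically semistable sheaves of rank $1$ and degree $1$. Then there is an $S$-morphism $\cX\to U(1)$ inducing the above map on each fiber, and its image is a flat family of curves of genus $g$.
\end{cor}

\begin{proof}
Duality identifies $U(1)$ with the rank-1 locus of the scheme $U$ for the polarization $\kappa:=\frac{g}{2g-2}\,\omega_{\cX/S}$. Given a fiber, extend a point $P$ as above to a section over an \'etale neighborhood. Since $K_P^*=\cO_X(P)$ is semistable on that fiber, we may assume it is so on all fibers. Then, on every fiber, the tails missing $P$ have genus at most $g/2$, so $P$ is as above. Hence the map $a$ of the previous proof induces a map to $U$.

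Two such sections lie on the same side of every separating node of a fiber, except possibly one whose tails $Z_1$ and $Z_2$ have genus $g/2$. At such a node $\kappa_{Z_i}=g/2=g_{Z_i}$. A sheaf $\cK_\sigma$ for one section is obtained from a sheaf $\cK_\sigma$ for the other by at most one more application of Lemma \ref{modify}, at that node. So both define the same point of $U(\Lambda)$. By Lemma \ref{artin}, the local maps glue.

It remains to see that the map $\wt\cX\to U$, defined \'etale locally on $S$, is a closed embedding. It is proper, and it is injective on geometric points by \cite[Thm.~7.2]{CCE}. By \cite[Lemma~7.1]{CCE}, each $K_Q$ is either $\kappa$-stable or has two Jordan--H\"older factors, supported on complementary tails. So (T1), (T2) and Lemma \ref{ratio} show that the map is unramified.
\end{proof}

\end{document}
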